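\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it{Proof.} \hskip 2pt}}
\numberwithin{equation}{section}

\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\amaj}{amaj}
\DeclareMathOperator{\fmaj}{fmaj}
\DeclareMathOperator{\famaj}{famaj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
{\large\bf Rounded Inversion Sequences and Colored Multiset Permutations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a sequence $s$ of positive integers, an $s$-inversion sequence is an integer sequence $(e_1,\ldots,e_N)$ with $0\le e_i<s_i$. Chen, Guo, Guo, Huang and Liu, and independently Lin, proved that ascents of $(1,4,3,8,\ldots)$-inversion sequences of length $2n$ are equidistributed with descents of signed permutations on $\{1^2,\ldots,n^2\}$. We refine this to an equidistribution of three statistics, which on permutations are the descent number, the flag major index and the first letter. We also remove the restriction on multiplicities and colors. For all $m$ and $r$, the same triple on $r$-colored permutations on $\{1^m,\ldots,n^m\}$ is modeled by $(r,2r,3r,\ldots)$-inversion sequences whose entries are rounded before they are compared. A similar model exists for every colored multiset. Finally, we prove that ordinary ascents cannot serve this purpose: if $m\ge3$, then any sequence $s$ gives the descent distribution at length $mn$ only for a set of $n$ of density zero.
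\end{abstract}

\section{Introduction}

Many descent polynomials can be described by the inversion sequences of Savage and Schuster \cite{SS}. Given positive integers $s=(s_1,s_2,\ldots)$, an $s$-inversion sequence of length $N$ is an integer sequence $e=(e_1,\ldots,e_N)$ with $0\le e_i<s_i$. Put $e_0=0$ and $s_0=1$, and call $i\in\{0,\ldots,N-1\}$ an ascent if
\[
\frac{e_i}{s_i}<\frac{e_{i+1}}{s_{i+1}}.
\]
We write $\asc(e)$ for the number of ascents and $\amaj(e)$ for the sum of $N-i$ over the ascents $i$. Throughout, $[z]=(1-q^z)/(1-q)$.

The permutations to be compared with these sequences are words in letters $(c,j)$, where $c\in\{0,\ldots,r-1\}$ is the color and $j\in\{1,\ldots,n\}$ is the value. Letters are ordered lexicographically, and $\rk(\alpha)$ is the number of letters smaller than $\alpha$. Let $P_n^{m,r}$ be the set of words in which every value occurs $m$ times. For a word $\sigma=\sigma_1\cdots\sigma_N$, the set $\Des(\sigma)$ consists of the indices $i<N$ with $\sigma_i>\sigma_{i+1}$, together with $N$ if the color $c(\sigma_N)$ is nonzero. The descent number and the flag major index are
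\begin{equation}\label{stat}
\des(\sigma)=|\Des(\sigma)|,\qquad
\fmaj(\sigma)=r\sum_{i\in\Des(\sigma)}i-\sum_{i=1}^N c(\sigma_i).
\end{equation}
Other conventions are used in \cite{DHS,Lin}. Comparing Theorem \ref{perm} below with the identities in those papers shows that the joint distribution is the same.

Savage and Visontai \cite{SV} proved that the ascent polynomial of $s$-inversion sequences is always real-rooted, and that $s=(1,1,3,2,5,3,\ldots)$ gives the descent polynomial of $\{1^2,\ldots,n^2\}$. They conjectured a signed analogue. Let $P_n$ be the set of signed permutations on $\{1^2,\ldots,n^2\}$, and let $I_N$ be the set of $s$-inversion sequences of length $N$ with $s_{2i-1}=2i-1$ and $s_{2i}=4i$. The conjecture was proved by Chen, Guo, Guo, Huang and Liu \cite{CGGHL} and independently by Lin \cite{Lin}.

\begin{thm}[\mdseries{\cite{CGGHL,Lin}}]\label{old}
For $n\ge1$,
\[
\sum_{e\in I_{2n}}x^{\asc(e)}=\sum_{\sigma\in P_n}x^{\des(\sigma)}.
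\]
\end{thm}

Lin also computed the joint distribution of descents and the flag major index on signed multiset permutations, and remarked on the lack of a natural $q$-analogue for $I_{2n}$. Deligeorgaki, Han and Solus \cite{DHS} asked which colored multisets have a descent polynomial that comes from $s$-inversion sequences. They showed that the multiplicities $(1,\ldots,1)$, $(2,\ldots,2)$ and $(2,\ldots,2,1)$ do, for any number $r$ of colors, and they found by computer an uncolored multiset that does not. Yan \cite{Yan} proved that the descent polynomials of all colored multisets are real-rooted. For uncolored multisets, descent polynomials with a prescribed first letter were studied by Ma and Pan \cite{MP}.

In this paper, we find an inversion sequence model for every multiplicity. Let $J_N$ be the set of $(r,2r,3r,\ldots)$-inversion sequences of length $N$. For $e\in J_N$, write $e_i=c_ii+u_i$ with $0\le u_i<i$. Let $\bar u_i$ be the largest integer not exceeding $u_i$ that is congruent to $0$ or to $i$ modulo $m$. The rounded sequence $\bar e\in J_N$ is given by $\bar e_i=c_ii+\bar u_i$. Set
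\[
\famaj(e)=r\amaj(\bar e)+\sum_{i=1}^N\bigl((u_i\bmod m)-c_i\bigr).
\]

\begin{thm}\label{main}
For all $m,r,n\ge1$,
\begin{multline*}
\sum_{e\in J_{mn}}x^{\asc(\bar e)}q^{\famaj(e)}y^{\lfloor e_{mn}/m\rfloor}\\
=\bigl([1][2]\cdots[m]\bigr)^n
\sum_{\sigma\in P_n^{m,r}}x^{\des(\sigma)}q^{\fmaj(\sigma)}y^{\rk(\sigma_1)}.
\end{multline*}
\end{thm}

In particular, $\asc(\bar e)$ and $\des(\sigma)$ have the same probability distribution. For example, let $m=3$, $r=1$ and $n=2$. The first three entries are rounded to $0$. The possible values of $e_4$, $e_5$ and $e_6$ are rounded to
\[
(0,1,1,3),\qquad(0,0,2,3,3),\qquad(0,0,0,3,3,3),
\]
and the ascent polynomial is $36(1+9x+9x^2+x^3)$.

For $m\le2$ the rounded values are equally spaced, so they form ordinary $s$-inversion sequences. For larger $m$ they are not equally spaced, and our second result shows that this cannot be avoided.

\begin{thm}\label{converse}
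Let $m\ge3$ and $r\ge1$, and let $s$ be any sequence of positive integers. The set of $n$ for which the ascent number over $s$-inversion sequences of length $mn$ has the same generating function as the descent number over $P_n^{m,r}$ has density zero.
\end{thm}

Thus, for every $r$, a statement of the form of Theorem \ref{old} holds for $P_n^{m,r}$ if and only if $m\le2$. This answers the question of \cite{DHS} for these families when one sequence $s$ is to serve for all $n$. It does not decide the question for an individual multiset.

We prove Theorem \ref{main} in a more general form, in which each value has its own multiplicity and its own number of colors (Theorem \ref{general}). The same method gives a three-statistic refinement of Theorem \ref{old} on the set $I_{2n}$ itself, and with it the missing $q$-analogue (Theorem \ref{refine}). It also shows that Yan's real-rootedness theorem remains true with the weight $q^{\fmaj}$ and with arbitrary nonnegative weights on the first letter (Theorem \ref{roots}).

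\section{Proof of Theorem \ref{main}}

In this section, we attach an ascent rule on $J_N$ to an arbitrary colored multiset. We then show that one family of products governs both the permutations with a given first letter and the inversion sequences whose last entry lies in a given block. For equal multiplicities the ascent rule reduces to rounding.

Let $M=\{1^{m_1},\ldots,n^{m_n}\}$ have $N$ elements, and allow $r_j$ colors for the value $j$. Put $r=\lcm(r_1,\ldots,r_n)$ and $d_j=r/r_j$, and name the colors of $j$ by $0,d_j,\ldots,r-d_j$. We number the values so that
\begin{equation}\label{sorted}
m_1d_1\ge m_2d_2\ge\cdots\ge m_nd_n.
\end{equation}
Let $A$ be the lexicographically ordered set of letters $(c,j)$. Let $P(M)$ be the set of words over $A$ in which each value $j$ occurs $m_j$ times, with the statistics \eqref{stat}.

Given $1\le i\le N$, write
\begin{equation}\label{ka}
i=m_1+\cdots+m_{k-1}+a,\qquad 1\le a\le m_k.
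\end{equation}
Divide $\{0,1,\ldots,ri-1\}$ into consecutive blocks, one for each letter $\alpha=(c,j)$ with $j\le k$, in the order of $A$. The block of $\alpha$ has length $\mu=m_jd_j$ if $j<k$, and length $\mu=ad_k$ if $j=k$. These lengths add up to $ri$. The first
\begin{equation}\label{head}
h=ad_k+c-d_k\lceil c/d_k\rceil
\end{equation}
elements of the block form its head, and the others form its tail. By \eqref{sorted} we have $0<h\le ad_k\le\mu$. If $j=k$, then $h=\mu$.

For $e\in J_N$, let $\alpha_i$ be the letter whose block contains $e_i$. Let $c_i$ be its color, and let $o_i$ be the distance of $e_i$ from the first element of the block. Put $\alpha_0=(0,1)$. We call $i-1$ an $M$-ascent of $e$ if one of the following holds:
\begin{itemize}
\item[(1)] $\alpha_{i-1}<\alpha_i$;
\item[(2)] $\alpha_{i-1}=\alpha_i$ and $e_i$ lies in the tail of its block.
\end{itemize}
Let $\asc_M(e)$ be the number of $M$-ascents, and set
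\[
\famaj_M(e)=r\sum_{M\text{-ascents }i}(N-i)+\sum_{i=1}^N(o_i-c_i),
\qquad
K=\prod_{j=1}^n\prod_{b=1}^{m_j}[bd_j].
\]

\begin{thm}\label{general}
For every letter $\alpha\in A$,
\[
\sum_{e\in J_N,\ \alpha_N=\alpha}x^{\asc_M(e)}q^{\famaj_M(e)}
=K\sum_{\sigma\in P(M),\ \sigma_1=\alpha}x^{\des(\sigma)}q^{\fmaj(\sigma)}.
\]
\end{thm}

The proof rests on the following products. Adjoin a largest symbol $\infty$ to $A$, and let $\alpha^+$ be the successor of a letter $\alpha$. For $\alpha\in A\cup\{\infty\}$, let $\gamma_j(\alpha)$ be the least color $c$ of $j$ with $(c,j)\ge\alpha$, or $r$ if there is none. For $t\ge0$ define
\begin{equation}\label{Phi}
\Phi(t,\alpha)=\prod_{j=1}^n\prod_{b=1}^{m_j}\bigl[rt-\gamma_j(\alpha)+bd_j\bigr],
\end{equation}
except that $\Phi(0,\alpha)=0$ when $\alpha$ is not the least letter.

We treat permutations first. The argument is the standard one with compatible maps \cite{Stanley}, or equivalently barred permutations, as in \cite{CGGHL,DHS,Lin}. We only have to keep track of the first letter.

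\begin{thm}\label{perm}
For every letter $\alpha\in A$,
\begin{equation}\label{permgf}
\frac{K\sum_{\sigma\in P(M),\,\sigma_1=\alpha}x^{\des(\sigma)}q^{\fmaj(\sigma)}}
{\prod_{p=1}^N(1-xq^{rp})}
=\sum_{t\ge0}\bigl(\Phi(t,\alpha)-\Phi(t,\alpha^+)\bigr)x^t.
\end{equation}
This remains true without \eqref{sorted}, and for any linear order of $A$ in which letters of smaller color come first.
\end{thm}

\pf Consider pairs $(\sigma,g)$, where $\sigma\in P(M)$ and $g_1\ge\cdots\ge g_N\ge g_{N+1}=0$ are integers with $g_p>g_{p+1}$ for $p\in\Des(\sigma)$. Give such a pair the weight $\prod_pq^{rg_p-c(\sigma_p)}$. Let $\Omega(t,\alpha)$ be the total weight of the pairs satisfying
\begin{equation}\label{bound}
g_1<t,\qquad\text{or}\qquad g_1=t\ \text{ and }\ \sigma_1\ge\alpha.
\end{equation}
Then $\Omega(t,\alpha)-\Omega(t,\alpha^+)$ is the weight of the pairs with $g_1=t$ and $\sigma_1=\alpha$. We have
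\[
x^{g_1}q^{r(g_1+\cdots+g_N)}=\prod_{p=1}^N(xq^{rp})^{g_p-g_{p+1}},
\]
so summing over the differences $g_p-g_{p+1}$ reduces \eqref{permgf} to $K\Omega=\Phi$.

For each value $j$, record the multiset of the numbers $rg_p-c(\sigma_p)$ over the positions $p$ of value $j$. These are multiples of $d_j$. They are nonnegative, since $g_p=0$ forces $\sigma_p\le\cdots\le\sigma_N$ and $c(\sigma_N)=0$. Conversely, every nonnegative multiple of $d_j$ is uniquely of the form $rg-c$ with $c$ a color of $j$. So any $n$ such multisets, of sizes $m_1,\ldots,m_n$, come from exactly one pair $(\sigma,g)$: list the entries by decreasing $g$, and break ties by increasing letter.

Condition \eqref{bound} says that, for every $j$, all entries of the $j$-th multiset are at most $rt-\gamma_j(\alpha)$. When this bound is nonnegative, such multisets are enumerated by a Gaussian coefficient in $q^{d_j}$, namely
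\[
\prod_{b=1}^{m_j}\frac{[rt-\gamma_j(\alpha)+bd_j]}{[bd_j]}.
\]
Some bound is negative exactly when $t=0$ and $\alpha$ is not the least letter, and then $\Omega(t,\alpha)=0$. Hence $K\Omega=\Phi$. \qed

The next theorem is the corresponding statement for inversion sequences. Counting with a fractional bound on the last entry is an idea from the enumeration of lecture hall partitions \cite{CLS,SS}. The division of a block into a head and a tail is what makes it work for arbitrary multiplicities.

\begin{thm}\label{inv}
For every letter $\alpha\in A$,
\begin{equation}\label{invgf}
\frac{\sum_{e\in J_N,\,\alpha_N=\alpha}x^{\asc_M(e)}q^{\famaj_M(e)}}
{\prod_{p=1}^N(1-xq^{rp})}
=\sum_{t\ge0}\bigl(\Phi(t,\alpha)-\Phi(t,\alpha^+)\bigr)x^t.
\end{equation}
\end{thm}

\pf For $0\le i\le N$, consider pairs $(e,g)$, where $e\in J_i$ and $0=g_0\le g_1\le\cdots\le g_i$ are integers with $g_p<g_{p+1}$ at every $M$-ascent $p$. Give such a pair the weight $\prod_{p=1}^iq^{rg_p+o_p-c_p}$. Let $\Psi_i(t,\alpha)$ be the total weight of the pairs with $g_i<t$, or with $g_i=t$ and $\alpha_i\ge\alpha$. Since
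\[
x^{g_N}q^{r(g_1+\cdots+g_N)}=\prod_{p=0}^{N-1}\bigl(xq^{r(N-p)}\bigr)^{g_{p+1}-g_p},
\]
it suffices, as before, to prove $\Psi_N=\Phi$.

With $k$ and $a$ as in \eqref{ka}, let $\Phi_i$ be defined like $\Phi$ but with the multiplicities $m_1,\ldots,m_{k-1},a,0,\ldots,0$. For $\Phi_0$ all multiplicities are zero. We prove $\Psi_i=\Phi_i$ by induction on $i$, and for fixed $i$ by induction on $t$. The case $i=0$ is immediate.

If $t=0$, there can be no $M$-ascent, so every entry lies in the head of the block of $(0,1)$. At a position of the form \eqref{ka}, this head has length $ad_k$ and contributes $[ad_k]$. Thus $\Psi_i(0,\alpha)=\Phi_i(0,\alpha)$.

Let $t\ge1$. The definitions and the induction hypothesis give
\[
\Psi_i(t,\infty)=\Psi_i(t-1,(0,1))=\Phi_i(t-1,(0,1))=\Phi_i(t,\infty).
\]
It remains to compare the differences between $\alpha=(c,j)$ and $\alpha^+$. Both differences vanish if $j>k$, so assume $j\le k$ and put $X=rt-c$. In a pair with $g_i=t$ and $\alpha_i=\alpha$, the entry $e_i$ lies either in the head or in the tail. In the first case $i-1$ is an $M$-ascent exactly when $\alpha_{i-1}<\alpha$. In the second case it is one exactly when $\alpha_{i-1}<\alpha^+$. Therefore
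\begin{equation}\label{rec}
\Psi_i(t,\alpha)-\Psi_i(t,\alpha^+)
=q^X\Bigl([h]\Psi_{i-1}(t,\alpha)+q^h[\mu-h]\Psi_{i-1}(t,\alpha^+)\Bigr).
\end{equation}
We check that $\Phi_i$ and $\Phi_{i-1}$ satisfy the same relation. Passing from $\alpha$ to $\alpha^+$ changes $\gamma_j$ from $c$ to $c+d_j$ and leaves every other $\gamma_l$ unchanged.

If $j=k$, then $h=\mu=ad_k$. After removing common factors, the relation becomes
\[
\prod_{b=1}^{a}[X+bd_k]-\prod_{b=0}^{a-1}[X+bd_k]=q^X[ad_k]\prod_{b=1}^{a-1}[X+bd_k],
\]
which holds because $[X+ad_k]-[X]=q^X[ad_k]$.

If $j<k$, then $\Phi_{i-1}(t,\alpha)=F\cdot[X+\mu]$ and $\Phi_{i-1}(t,\alpha^+)=F\cdot[X]$ for a common factor $F$. Moreover $\gamma_k(\alpha)=d_k\lceil c/d_k\rceil$, so \eqref{head} gives $\Phi_i=[X+h]\Phi_{i-1}$ at both $\alpha$ and $\alpha^+$. The relation becomes
\[
[\mu][X+h]=[h][X+\mu]+q^h[\mu-h][X].
\]
After multiplication by $(1-q)^2$, both sides equal $1-q^\mu-q^{X+h}+q^{X+\mu+h}$. This finishes the induction. \qed

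Theorem \ref{general} follows by comparing \eqref{permgf} and \eqref{invgf}. We now specialize it.

\medskip\noindent
\textit{Proof of Theorem \ref{main}.}
Take $m_j=m$ and $r_j=r$ for all $j$. Then $d_j=1$ and $K=([1]\cdots[m])^n$. At the position $i=m(k-1)+a$, every head has length $a$, and the entry $e_i=c_ii+u_i$ has
\[
\alpha_i=(c_i,\lfloor u_i/m\rfloor+1),\qquad o_i=u_i\bmod m.
\]
Hence $\bar e_i$ is the first element of the head or tail containing $e_i$, and $\rk(\alpha_{mn})=\lfloor e_{mn}/m\rfloor$. It remains to identify the $M$-ascents of $e$ with the ascents of $\bar e$.

In both senses, $0$ is an ascent if and only if $c_1>0$. Let $i\ge2$. For integers $0\le v<i-1$ and $0\le w<i$, we have $v/(i-1)<w/i$ if and only if $v<w$. So $i-1$ is an ascent of $\bar e$ if and only if $(c_{i-1},\bar u_{i-1})<(c_i,\bar u_i)$ lexicographically. When $\alpha_{i-1}\ne\alpha_i$, this means $\alpha_{i-1}<\alpha_i$.

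Suppose that $\alpha_{i-1}=\alpha_i=(c,j)$. Then $\bar u_{i-1}-m(j-1)$ is $0$ or $a-1$, while $\bar u_i-m(j-1)$ is $0$ in the head and $a$ in the tail. So there is an ascent exactly when $e_i$ lies in the tail. \qed

\section{Further equidistributions}

In this section, we derive refined equidistributions for ordinary $s$-inversion sequences, including a refinement of Theorem \ref{old}. We then apply Theorem \ref{general} to real-rootedness.

Let $m=2$ in Theorem \ref{main}. Rounding fixes the entries in odd positions and replaces $e_{2i}$ by $2\lfloor e_{2i}/2\rfloor$. The discarded parities contribute exactly the factor $[2]^n$. Cancelling it, we obtain
\[
\sum_{e}x^{\asc(e)}q^{r\amaj(e)+\omega(e)}y^{e_{2n}}
=\sum_{\sigma\in P_n^{2,r}}x^{\des(\sigma)}q^{\fmaj(\sigma)}y^{\rk(\sigma_1)}.
\]
Here $e$ runs over the $s$-inversion sequences of length $2n$ for $s=(r,r,3r,2r,5r,3r,\ldots)$, and
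\[
\omega(e)=\#\{i\text{ odd}: (e_i\bmod i)\text{ is odd}\}-\sum_{i=1}^{2n}\lfloor re_i/s_i\rfloor.
\]
At $q=y=1$ this is the known equidistribution, due to \cite{SV} for $r=1$, to \cite{CGGHL} for $r=2$, and to \cite{DHS} in general.

The sequence $(1,4,3,8,\ldots)$ needs a different statistic. For $e\in I_N$, let $\varepsilon(e)=\sum_i\varepsilon_i(e_i)$, where
\[
\varepsilon_i(p)=
\begin{cases}
1,&\text{if $p<s_i/2$, $i$ is even and $p$ is odd},\\
-1,&\text{if $p>s_i/2$ and at least one of $i,p$ is odd},\\
0,&\text{otherwise}.
\end{cases}
\]
For signed permutations we use the usual order of the integers, and give negative letters color $0$ and positive letters color $1$. Then $\Des$ is the descent set used in \cite{CGGHL}, and Theorem \ref{perm} applies with $r=2$. As in \cite{CGGHL}, let $V_n$ be the set of signed permutations on $\{1^2,\ldots,(n-1)^2,n\}$ in which $n$ is negative.

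\begin{thm}\label{refine}
For $n\ge1$,
\begin{equation}\label{even}
\sum_{e\in I_{2n}}x^{\asc(e)}q^{2\amaj(e)+\varepsilon(e)}y^{\lfloor e_{2n}/2\rfloor}
=\sum_{\sigma\in P_n}x^{\des(\sigma)}q^{\fmaj(\sigma)}y^{\rk(\sigma_1)}
\end{equation}
and
\begin{equation}\label{odd}
\sum_{e\in I_{2n-1}}x^{\asc(e)}q^{2\amaj(e)+\varepsilon(e)}
=\sum_{\sigma\in V_n}x^{\des(\sigma)}q^{\fmaj(\sigma)}.
\end{equation}
Moreover, for $N\ge1$,
\begin{equation}\label{qehr}
\frac{\sum_{e\in I_N}x^{\asc(e)}q^{2\amaj(e)+\varepsilon(e)}}{\prod_{p=0}^N(1-xq^{2p})}
=\sum_{t\ge0}\left(\frac{[2t+2]}{[2]}\right)^{\lceil N/2\rceil}[2t+1]^{\lfloor N/2\rfloor}x^t.
\end{equation}
\end{thm}

\pf Consider pairs $(e,g)$ with $e\in I_i$ and $0=g_0\le\cdots\le g_i$, where $g_l<g_{l+1}$ at every ascent $l$. Give such a pair the weight $q^{2(g_1+\cdots+g_i)+\varepsilon(e)}$. For $0\le p\le s_i$, let $\Psi_i(t,p)$ be the total weight of the pairs with $g_i<t$, or with $g_i=t$ and $e_i\ge p$. Then $\Psi_i(0,0)=1$, and $\Psi_i(0,p)=0$ for $p>0$. For $t\ge1$ we have $\Psi_i(t,s_i)=\Psi_i(t-1,0)$ and
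\begin{equation}\label{rec2}
\Psi_i(t,p)-\Psi_i(t,p+1)=q^{2t+\varepsilon_i(p)}\,\Psi_{i-1}(t,p^*),
\qquad p^*=\lceil ps_{i-1}/s_i\rceil.
\end{equation}
Put
\[
Y_c=\frac{[2t+2-c][2t+1-c]}{[2]}\quad(c=0,1,2),\qquad
Z_0=\frac{[2t+2]}{[2]},\qquad Z_1=\frac{[2t]}{[2]}.
\]
We claim that, for $t\ge1$ and $0\le v\le k$,
\begin{align*}
\Psi_{2k+1}(t,v)&=Z_0Y_0^{k-v}Y_1^v,&
\Psi_{2k+1}(t,k+1+v)&=Z_1Y_1^{k-v}Y_2^v,\\
\Psi_{2k}(t,2v)&=Y_0^{k-v}Y_1^v,&
\Psi_{2k}(t,2k+2v)&=Y_1^{k-v}Y_2^v,
\end{align*}
and that, for $0\le v<k$,
\[
\Psi_{2k}(t,2k+2v+1)=[2t]Z_1Y_1^{k-v-1}Y_2^v.
\]
Here $k\ge0$ for odd lengths and $k\ge1$ for even lengths.

The claim is clear for length $1$. We use induction on the length $i$ and then on $t$. The formula at $p=s_i$ follows from $\Psi_i(t,s_i)=\Psi_i(t-1,0)$, so only the differences need to be checked.

Let $i=2k+1\ge3$. Then $p^*=2p$ for $p\le k$, and $p^*=2p-1$ for $k<p\le2k$. In the three cases $p<k$, $p=k$ and $p>k$, relation \eqref{rec2} reduces respectively to
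\[
Z_0(Y_0-Y_1)=q^{2t}Y_0,\qquad Z_0-Z_1=q^{2t},\qquad Y_1-Y_2=q^{2t-1}[2t].
\]

Let $i=2k$. Then $p^*=\lceil p/2\rceil$ for $p<2k$, and $p^*=\lfloor p/2\rfloor$ for $2k\le p<4k$. For $v<k$, add the relations \eqref{rec2} for $p=2v$ and $p=2v+1$. According as $v<k-1$ or $v=k-1$, the sum reduces to
\[
Y_0(Y_0-Y_1)=q^{2t}Z_0(Y_0+qY_1)
\qquad\text{or}\qquad
Y_0-Y_1=q^{2t}(Z_0+qZ_1).
\]
For $p\ge2k$, according as $p$ is even or odd, \eqref{rec2} reduces to
\[
Y_1-[2t]Z_1=q^{2t}Z_1\qquad\text{or}\qquad[2t]Z_1-Y_2=q^{2t-1}Z_1.
\]
All seven identities follow from
\begin{gather*}
Y_0=[2t+1]Z_0,\qquad Y_1=[2t+1]Z_1,\qquad Y_2=[2t-1]Z_1,\\
Z_0-Z_1=q^{2t},\qquad Z_0+qZ_1=[2t+1].
\end{gather*}
This proves the claim.

The left side of \eqref{qehr} is $\sum_t\Psi_N(t,0)x^t$, so \eqref{qehr} follows. For $P_n$, the claim and \eqref{Phi} give $\Psi_{2n}(t,2v)=\Phi(t,\alpha)/K$, where $\alpha$ is the letter of rank $v$, or $\alpha=\infty$ if $v=2n$. Taking consecutive differences and applying Theorem \ref{perm} yields \eqref{even}.

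Identity \eqref{odd} is trivial for $n=1$. For $n\ge2$, the set $V_n$ is the case in which the value $n$ has $m_n=r_n=1$. At the least letter, $\Phi/K=Z_0Y_0^{n-1}=\Psi_{2n-1}(t,0)$. Summing \eqref{permgf} over $\alpha$ gives \eqref{odd}. \qed

To pass from inversion sequences to real roots, we use the method of Savage and Visontai. Call a list $f_0,\ldots,f_{p-1}$ of real-rooted polynomials with positive leading coefficients admissible if, for $u<v$, every nonnegative combination of $f_u$ and $f_v$, and of $xf_u$ and $f_v$, is real-rooted. The zero polynomial counts as real-rooted.

\begin{thm}[\mdseries{\cite[Section 2]{SV}}]\label{sv}
Every nonnegative combination of the members of an admissible list $f_0,\ldots,f_{p-1}$ is real-rooted. If $0\le\tau_0\le\tau_1\le\cdots\le\tau_w\le p$, then the list
\[
x\sum_{u<\tau_v}f_u+\sum_{u\ge\tau_v}f_u\qquad(v=0,\ldots,w)
\]
is again admissible.
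\end{thm}

\begin{thm}\label{roots}
For every colored multiset $M$, every $q>0$ and all weights $w_\alpha\ge0$, the polynomial
\[
\sum_{\sigma\in P(M)}w_{\sigma_1}\,q^{\fmaj(\sigma)}x^{\des(\sigma)}
\]
is real-rooted in $x$.
\end{thm}

\pf Let $Q_{i,v}(x)$ be the sum of $x^{\asc_M(e)}q^{\famaj_M(e)}$ over $e\in J_i$ with $e_i=v$, where $N$ is replaced by $i$ in the definition of $\famaj_M$. Given $e_i=v$, the index $i-1$ is an $M$-ascent exactly when $e_{i-1}<\tau_v$, for a threshold $\tau_v$ that weakly increases with $v$. So $Q_{i,v}$ is obtained from
\[
x\sum_{u<\tau_v}Q_{i-1,u}+\sum_{u\ge\tau_v}Q_{i-1,u}
\]
by substituting $q^rx$ for $x$ and multiplying by a power of $q$. Both operations preserve admissibility. Starting from $Q_{0,0}=1$, Theorem \ref{sv} shows that the list $(Q_{N,v})_v$ is admissible. By Theorem \ref{general}, the polynomial in question is a nonnegative combination of its members. \qed

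\section{Proof of Theorem \ref{converse}}

In this section, we compare the total mass, the mean and the variance of the two distributions. If the first two agree for a set of lengths of positive upper density, then $s$ has a rigid form on arbitrarily long intervals. On such intervals the variances cannot agree.

Fix $m\ge3$, $r$ and $s$, and let $S$ be the set of lengths $N=mn$ at which the two generating functions agree. Put $l_i=\lcm(s_i,s_{i+1})$, and write $\{z\}$ for the fractional part of $z$. Choose the entries $e_i$ independently and uniformly, and set $U_i=e_i/s_i$. Define
\begin{align*}
C_i&=\frac{12}{s_{i-1}s_{i+1}}\Cov\bigl(\{-s_{i-1}U_i\},\{s_{i+1}U_i\}\bigr),\\
B_i&=\frac{12}{s_{i-1}}\Cov\bigl(\{-s_{i-1}U_i\},U_i\bigr).
\end{align*}
We shall repeatedly use Hermite's identity
\begin{equation}\label{hermite}
\frac1h\sum_{p=0}^{h-1}\Bigl\{z+\frac ph\Bigr\}=\frac{\{hz\}}h+\frac{h-1}{2h}.
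\end{equation}

\begin{thm}\label{moments}
For $N\in S$,
\begin{align}
s_1s_2\cdots s_N&=\frac{r^NN!}{(m!)^{N/m}},\label{mass}\\
\sum_{i=0}^{N-1}\frac1{l_i}+\frac1{s_N}&=\frac{m+1}r,\label{mean}\\
2\sum_{i=1}^{N-1}C_i+2B_N-\sum_{i=0}^{N-1}\frac1{l_i^2}-\frac1{s_N^2}
&=-\frac{m^2-1}{r^2(N-1)}.\label{var}
\end{align}
\end{thm}

\pf Equation \eqref{mass} compares cardinalities. Let $D$ be the descent number of a uniform element of $P_n^{m,r}$. Summing \eqref{permgf} over $\alpha$ at $q=1$ gives $\sum_\sigma\binom{t+N-\des(\sigma)}{N}=\binom{rt+m}{m}^n$, that is,
\[
\mathbb E\prod_{p=1}^N(t+p-D)=\prod_{a=1}^m\Bigl(t+\frac ar\Bigr)^n.
\]
Compare the coefficients of $t^{N-1}$. Then replace $t$ by $t-(m+1)/(2r)$ and compare the coefficients of $t^{N-2}$. This gives
\begin{equation}\label{ED}
2\,\mathbb ED=N+1-\frac{m+1}r,\qquad
12\Var D=N+1-\frac{m^2-1}{r^2(N-1)}.
\end{equation}

On the other side, $\asc(e)=R_0+\cdots+R_N$, where $R_i=\{U_i-U_{i+1}\}$ for $i<N$ and $R_N=U_N$. Each $R_i$ is uniform on the multiples of $1/l$ in $[0,1)$, with $l=l_i$ for $i<N$ and $l=s_N$ for $i=N$. So it has mean $(1-l^{-1})/2$ and variance $(1-l^{-2})/12$.

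Nonadjacent terms are independent, and $R_{i-1}$ and $R_i$ are independent given $U_i$. Computing their conditional means by \eqref{hermite}, we find that $12\Cov(R_{i-1},R_i)$ equals $C_i$ for $i<N$ and $B_N$ for $i=N$. Comparison with \eqref{ED} proves \eqref{mean} and \eqref{var}. \qed

The next theorem uses only \eqref{mass} and \eqref{mean}.

\begin{thm}\label{rigid}
Suppose that $S$ has positive upper density. Then there is a constant $k_0$ with the following property. For every $T\ge1$ there are integers $W\ge T$ and $1\le k\le k_0$, and positive integers $f_{-1},f_0,\ldots,f_W$, such that for infinitely many $N$:
\begin{itemize}
\item[(1)] $N$ and $N+W$ belong to $S$;
\item[(2)] $s_{N+j}=k(N+j)/f_j$ for $-1\le j\le W$;
\item[(3)] $l_i=ki(i+1)/2$ for $N-1\le i<N+W$;
\item[(4)] $f_0=f_W=2$, and $f_j$ is even whenever $N+j$ is even.
\end{itemize}
\end{thm}

\pf Put $\rho=r/(m!)^{1/m}$. For $N<N'$ in $S$, Theorem \ref{moments} gives
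\begin{equation}\label{window}
\prod_{i=N+1}^{N'}s_i=\prod_{i=N+1}^{N'}\rho i,
\qquad
\frac1{s_N}-\frac1{s_{N'}}=\sum_{i=N}^{N'-1}\frac1{l_i}.
\end{equation}
In particular, $s_N$ is strictly increasing on $S$.

We first estimate $s_N$. There are $\delta>0$ and arbitrarily large $X$ such that $S\cap[X,2X]$ has at least $3\lceil\delta X\rceil$ elements. For $N<N'$ in this set,
\begin{equation}\label{prod}
\prod_{i=N}^{N'-1}s_is_{i+1}
=\frac{s_N}{s_{N'}}\prod_{i=N+1}^{N'}s_i^2\le(2rX)^{2(N'-N)}.
\end{equation}
Hence some $l_i$ in this range is at most $(2rX)^2$, and $1/s_N-1/s_{N'}\ge(2rX)^{-2}$. Discard the $\lceil\delta X\rceil$ smallest and the $\lceil\delta X\rceil$ largest elements. At least $\delta X$ elements remain, and each of them satisfies
\begin{equation}\label{size}
\delta X\le s_N\le 4r^2X/\delta.
\end{equation}
We shall take $k_0=8r^2/\delta$. In the rest of this proof, constants may depend on $m,r,\delta$ and $T$, but not on $X$.

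Next we select suitable intervals. From the remaining elements form $\gg X$ disjoint groups $N_1<\cdots<N_{T+4}$ of consecutive elements of $S$. In a group, write $a=N_2$ and $b=N_{T+4}$. The sum of $(b-N_1)+(s_b-s_{N_1})$ over all groups is $O(X)$. So this quantity is at most a constant $H$ in at least half of the groups.

For a positive integer $H'$, at most $2X/H'$ positive integers up to $2X$ are divisible by a square $d^2$ with $d>H'$. The intervals $[N_1,b]$ are disjoint. So for a large constant $H'$, at least a quarter of the groups satisfy the bound $H$ and have no such integer in $[N_1,b]$. Call these groups good.

In a good group, two distinct integers of $[N_1,b]$ have greatest common divisor at most $H$. Therefore the largest square dividing $\prod_{N_1<i\le b}(ri)$ is bounded. By \eqref{window}, this product is a multiple of $\prod_{N_1<i\le b}s_i$. It follows that
\begin{equation}\label{gcd}
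\gcd(s_i,s_{i'})=O(1)\qquad(a\le i<i'\le b).
\end{equation}
Also $\sum_{i=a}^{b-1}1/l_i\le H/(\delta X)^2$, so $s_is_{i+1}\gg X^2$ for $a\le i<b$. By \eqref{prod}, each of these products is then $O(X^2)$. Starting from \eqref{size} for $s_a$, we get $s_i\asymp X$ for all $a\le i\le b$.

We now show that these $s_i$ depend linearly on $s_a$. For $a\le i\le b$, set
\[
z_i=\frac1{s_a}-\sum_{p=a}^{i-1}\frac1{l_p}=\frac1{s_b}+\sum_{p=i}^{b-1}\frac1{l_p},
\qquad \kappa_i=s_iz_i.
\]
The rational number $\kappa_i$ is positive and bounded. Its denominator divides both $s_a\cdots s_{i-1}$ and $s_{i+1}\cdots s_b$, so it is bounded by \eqref{gcd}. Thus $\kappa_i$ lies in a fixed finite set. The same is true of
\[
\frac1{z_{i+1}}-\frac1{z_i}=\frac{\gcd(s_i,s_{i+1})}{\kappa_i\kappa_{i+1}}>0.
\]
Put $w=b-a$ and $\theta_j=1/z_{a+j}-s_a$. Then $0=\theta_0<\cdots<\theta_w$ and $s_{a+j}=\kappa_{a+j}(s_a+\theta_j)$.

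There are only finitely many possibilities for the list of all the numbers $N_p-a$, $\kappa_{a+j}$ and $\theta_j$. So one list occurs for a set $S'$ of values of $a$ having positive upper density. By \eqref{window}, there is a fixed $\lambda>0$ such that
\begin{equation}\label{poly}
\prod_{j=1}^w(s_a+\theta_j)=\lambda^w\prod_{j=1}^w(a+j)\qquad(a\in S').
\end{equation}
Taking $w$-th roots, we see that $s_a-\lambda a$ tends to a limit $\xi$ along $S'$. Since $S'$ has positive upper density, some difference $h>0$ occurs between infinitely many pairs of its elements. Along these pairs the integers $s_{a+h}-s_a$ tend to $\lambda h$, so $\lambda h\in\mathbb Z$. Hence $s_a-\lambda a\in h^{-1}\mathbb Z$, and $s_a=\lambda a+\xi$ for all large $a\in S'$.

Now \eqref{poly} is an identity of polynomials in $a$. Comparing roots in order gives $\xi+\theta_j=\lambda j$ for $1\le j\le w$. With $k=2\lambda$, we obtain
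\[
z_i=\frac2{ki}\quad(a<i\le b),\qquad
l_i=\frac1{z_i-z_{i+1}}=\frac{ki(i+1)}2\quad(a<i<b).
\]
The number $k$ is a second difference of the $l_i$, so it is an integer. For $i\in S$ with $a<i\le b$, \eqref{window} gives $z_i=1/s_i$, that is, $s_i=ki/2$. By \eqref{size}, $k\le k_0$.

For $a+1<i<b$, the number $s_i$ divides $\gcd(l_{i-1},l_i)$, which is $ki$ for odd $i$ and $ki/2$ for even $i$. So $ki/s_i=2/\kappa_i$ is an integer, it is even when $i$ is even, and it depends only on $i-a$. Since $N_3\ge a+3$, the theorem follows with $N=N_3$, $N+W=N_{T+3}$ and $f_j=2/\kappa_{N+j}$. \qed

It remains to evaluate \eqref{var} on these intervals.

\medskip\noindent
\textit{Proof of Theorem \ref{converse}.}
Suppose that $S$ has positive upper density. Fix a large $T$, and let $N\to\infty$ through the values given by Theorem \ref{rigid}.

For $i=N+j$, the number $ki(i+1)/\gcd(f_j,f_{j+1})$ is a common multiple of $s_i$ and $s_{i+1}$. By property (3), $\gcd(f_j,f_{j+1})$ divides $2$. Consequently each of the numbers
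\[
G_j=\gcd(f_{j-1},2f_j,f_{j+1})\qquad(0\le j<W)
\]
divides $4$, and no two consecutive ones equal $4$.

We claim that
\begin{equation}\label{Clim}
N^2C_{N+j}\longrightarrow G_j^2/k^2\qquad(0\le j<W).
\end{equation}
Let $i=N+j$, and regard $(Z,Z')=(\{-s_{i-1}U_i\},\{s_{i+1}U_i\})$ as a random point of the torus. Its Fourier coefficient at $(h,h')\in\mathbb Z^2$ is $1$ if
\[
\frac{h's_{i+1}-hs_{i-1}}{s_i}
=f_j\Bigl(\frac{h'}{f_{j+1}}-\frac h{f_{j-1}}\Bigr)
+\frac{f_j}i\Bigl(\frac{h'}{f_{j+1}}+\frac h{f_{j-1}}\Bigr)
\]
is an integer, and is $0$ otherwise. For fixed $(h,h')$ and large $N$, it is an integer exactly when the second term vanishes and the first is an integer. This means that $(h,h')$ is an integer multiple of $(-u,v)$, where $u=f_{j-1}/G_j$ and $v=f_{j+1}/G_j$.

Hence $(Z,Z')$ converges in law to the uniform measure on the subgroup $uZ\equiv vZ'\pmod1$. The marginals of the limit are uniform, so the discontinuities of the fractional part have measure zero and the covariances converge. In the limit, $\{uZ\}=\{vZ'\}$ is uniform, and $Z$ and $Z'$ are independent given this common value. By \eqref{hermite}, their covariance is $1/(12uv)$. Together with property (2), this proves \eqref{Clim}.

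Next let $L$ be $N$ or $N+W$. We have $s_L=kL/2$ and $l_{L-1}=(L-1)s_L$. So $s_{L-1}=g(L-1)$ with $g=\gcd(s_{L-1},s_L)$. By property (2), $g$ divides $k$ and does not depend on $N$. Moreover,
\[
-s_{L-1}U_L=gU_L-2ge_L/k.
\]
Let $h$ be the denominator of $2g/k$, and let $U$ be uniform on $[0,1)$. Split the values of $e_L$ into residue classes modulo $h$. Each class gives Riemann sums of functions of bounded variation, so
\begin{align*}
\Cov(\{-s_{L-1}U_L\},U_L)
&=\frac1h\sum_{p=0}^{h-1}\Cov\Bigl(\Bigl\{gU+\frac ph\Bigr\},U\Bigr)+O(L^{-1})\\
&=\frac{\Cov(\{ghU\},U)}h+O(L^{-1})=\frac1{12gh^2}+O(L^{-1}).
\end{align*}
Thus
\begin{equation}\label{Blim}
B_L=\frac{1}{(gh)^2L}+O(L^{-2}).
\end{equation}
Since $g,h\le k\le k_0$, the implied constant depends only on $k_0$, and not on $T$.

Subtracting \eqref{var} at $N$ from \eqref{var} at $N+W$, we get
\[
2\sum_{j=0}^{W-1}C_{N+j}+2(B_{N+W}-B_N)=\frac{(m^2-1)W}{r^2N^2}+o(N^{-2}).
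\]
By \eqref{Clim}, this forces $B_{N+W}-B_N=o(N^{-1})$. So $gh$ has the same value at both ends. The main term in \eqref{Blim} decreases with $L$, and therefore $N^2(B_{N+W}-B_N)$ is bounded above by a constant depending only on $k_0$. Letting $N\to\infty$, we obtain
\begin{equation}\label{final}
(m^2-1)\Bigl(\frac kr\Bigr)^2\le\frac2W\sum_{j=0}^{W-1}G_j^2+\frac{c_0}W,
\end{equation}
where $c_0$ does not depend on $T$.

Finally, \eqref{window} gives
\begin{equation}\label{fprod}
f_1f_2\cdots f_W=\bigl(m!\,(k/r)^m\bigr)^{W/m}.
\end{equation}
So the rational number $m!\,(k/r)^m$ is an integer. No prime divides $m!$ to the $m$-th power, and hence $r$ divides $k$. Since no two consecutive $G_j$ equal $4$, we have $\sum_jG_j^2\le10W+6$. For large $T$, the right side of \eqref{final} is then less than $21$. This leaves only $k=r$ and $m\in\{3,4\}$.

If $m=3$, the exponent of $2$ in \eqref{fprod} is $W/3$. But at least $\lfloor W/2\rfloor$ of the factors are even by property (4), which is impossible for large $W$.

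If $m=4$, the exponent of $2$ in \eqref{fprod} is $3W/4$, and at least $W/2$ of the factors are even. So at most $W/4$ of them are divisible by $4$. Since $G_j=4$ implies $4\mid f_{j+1}$, we get $\sum_jG_j^2\le7W$. Then \eqref{final} gives $15\le14+c_0/W$, which is false for large $T$. Hence $S$ has density zero. \qed

\end{document}
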